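\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
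\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Intermediate algebras and recurrence]{The non-commutative
Intermediate Factor Theorem for recurrent actions, and its failure for
non-product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=G_1\times\dots\times G_d$ be a product of locally compact second
countable groups, and let $B$ be the Poisson boundary of a product of
admissible measures. Let $\cN$ be any $G$-von Neumann algebra on whose
center the $d$ random walks are recurrent. We classify the invariant von
Neumann algebras between $\cN$ and $\cN\ot L^\infty(B)$ in terms of the
individual factors $G_i$. All of them split if the action on the center is
irreducible. This removes the trace from the theorem of
Amrutam--Jiang--Zhou, and the invariant measure from the theorem of
Bader--Shalom.

Neither recurrence nor the product form of the measure can be omitted. On a
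product of two free groups we construct symmetric generating measures with
a finite exponential moment, arbitrarily close to a product of lazy simple
random walks, for which the Intermediate Factor Theorem fails already when
$\cN=\C^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A factor theorem asserts that a boundary action has only the quotients one
can see in advance. The first such result is Margulis' factor theorem
\cite{Mar91}. Its relative forms, proved for semisimple groups by Zimmer and
Nevo--Zimmer \cite{NZ02}, are known as \textit{intermediate factor
theorems}. They describe the spaces lying between $X\times B$ and $X$, where
$X$ is a measure-preserving system and $B$ is the Poisson boundary.

Bader and Shalom \cite[Theorem~1.9]{BS06} proved such a theorem for an
arbitrary product $G_1\times G_2$ with a product measure $\mu_1\times\mu_2$.
If both $G_i$ act ergodically on $X$, then every intermediate space is the
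product of $X$ with a boundary. Amrutam, Jiang and Zhou
\cite[Theorem~1.1]{AJZ25} replaced $L^\infty(X)$ by a von Neumann algebra
$\cN$ with an invariant tracial state, on which both $G_i$ act ergodically.
In \cite{AJZ26} they passed to lattices and crossed products, following
Boutonnet--Houdayer \cite{BH23} and keeping these assumptions on $\cN$.

Thus the known theorem needs an invariant trace, ergodicity on all of $\cN$,
and a product measure. In this paper we examine each of the three
hypotheses. Let $d\ge2$ and
\[
(G,\mu)=(G_1\times\dots\times G_d,\ \mu_1\times\dots\times\mu_d),
\qquad \widehat G_i=\prod_{j\neq i}G_j,
\]
where $G_i$ is locally compact second countable (lcsc) and $\mu_i$ is
admissible. Let $(B,\nu)$ and $(B_i,\nu_i)$ be the Poisson boundaries of
$(G,\mu)$ and $(G_i,\mu_i)$. For a $G$-von Neumann algebra $\cN$, write
$\Int_G(\cN,B)$ for the set of $G$-invariant von Neumann algebras $\cM$ with
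\[
\cN\subset\cM\subset\cN\ot L^\infty(B,\nu).
\]
We call them \textit{intermediate algebras}, and say that $\cM$
\textit{splits} if $\cM=\cN\ot L^\infty(C)$ for a $(G,\mu)$-boundary $C$.

Our assumptions concern only the center $\cZ$ of $\cN$. We call $\cZ$
\textit{$(G_i,\mu_i)$-recurrent} if its bounded superharmonic elements are
harmonic (Definition~\ref{def:rec}). This is automatic if $\cZ$ has an
invariant faithful normal state. It also holds for many actions without one,
such as the translation action on $\ell^\infty(\Z^2)$ with a simple random
walk.

\begin{thm}\label{thm:split}
Let $\cN$ be a $G$-von Neumann algebra with separable predual and center
$\cZ$. Suppose that, for each $i$, the algebra $\cZ$ is
$(G_i,\mu_i)$-recurrent and $\widehat G_i$-ergodic. Then every
$\cM\in\Int_G(\cN,B)$ splits. More precisely,
\[
\cM=\cN\ot L^\infty(C_1\times\dots\times C_d),
\]
where each $C_i$ is a $(G_i,\mu_i)$-boundary.
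\end{thm}

Here $\cN$ may have any type, and it need not carry an invariant state or
weight. Theorem~\ref{thm:split} is the case $\cZ_1=\dots=\cZ_d=\C$ of the
following classification, which assumes no ergodicity at all.

\begin{thm}\label{thm:class}
Let $\cN$ be a $G$-von Neumann algebra with separable predual whose center
$\cZ$ is $(G_i,\mu_i)$-recurrent for each $i$. Put
$\cZ_i=\cZ^{\widehat G_i}$. Then
\[
\prod_{i=1}^d\Int_{G_i}(\cZ_i,B_i)\longrightarrow\Int_G(\cN,B),\qquad
(\cC_1,\dots,\cC_d)\longmapsto\cN\vee\cC_1\vee\dots\vee\cC_d
\]
is a bijection. Its inverse is given by
$\cC_i=\cM\cap(\cZ_i\ot L^\infty(B_i))$. Moreover, $\cM$ splits if and only
if every $\cC_i$ splits.
\end{thm}

The main ingredient is a statement about a single group. The conditional
expectation onto an intermediate algebra is usually not equivariant.
Recurrence forces it to be equivariant on the functions that matter.

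\begin{thm}\label{thm:key}
Let $H$ be a lcsc group with an admissible measure $\mu$ and Poisson
boundary $(B,\nu)$. Let $(X,\xi)$ be an $(H,\mu)$-recurrent space, and let
$(Y,\zeta)$ be a probability space on which $H$ acts trivially. Let $\cD$ be
an $H$-invariant von Neumann algebra with
$L^\infty(X)\subset\cD\subset L^\infty(X\times Y\times B)$. Then the
conditional expectation $\E_\cD$ maps $L^\infty(Y)$ into $\cD^H$, and it
commutes with $\id\otimes\id\otimes\nu$.
\end{thm}

Two parts of our argument come from earlier work. The reduction to the
center is the splitting theorem of Ge--Kadison \cite{GK96} applied fiber by
fiber, as was done for tracial algebras in \cite[Section~2.3]{AJZ26}. Its
general non-factorial form is due to Str\u atil\u a--Zsid\'o \cite{SZ99}.
When $\cZ$ has an invariant probability measure, this reduction and
\cite{BS06} already give the splitting. The use of the fixed points of
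$\widehat G_i$ goes back to the invariants product functor of \cite{BS06},
which Creutz \cite[Theorem~2.3]{Cr20} applied to stationary spaces without
irreducibility. Those arguments rest on a finite invariant or stationary
measure. Theorem~\ref{thm:key} replaces the measure by a maximum principle,
and in this generality Theorems~\ref{thm:split} and~\ref{thm:class} appear
to be new even for abelian $\cN$. By induction we also get a factor theorem
for discrete subgroups, possibly of infinite covolume
(Corollary~\ref{cor:sub}).

One would like to go further and assume nothing but irreducibility on the
center, for any admissible measure on $G$. Our other two results show that
this is impossible in either direction. For a free group $F$ with a fixed
finite basis, let $\sigma$ be the uniform measure on the set formed by the
identity, the basis elements and their inverses.

\begin{thm}\label{thm:transient}
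Let $\pi\colon F\to Q$ be a surjective homomorphism that kills one basis
element. Let $G=F\times F$ and $\mu=\sigma\times\sigma$, and let $G$ act on
$\cN=\ell^\infty(Q)$ by left and right translations. Then all intermediate
algebras split if and only if the $\pi_*\sigma$-random walk on $Q$ is
recurrent.
\end{thm}

For instance, splitting holds for $Q=\Z^2$ and fails for $Q=\Z^3$, although
in both cases there is an invariant semifinite trace and each factor acts
ergodically. The product form of $\mu$ is needed even in the original
setting of \cite{BS06}.

\begin{thm}\label{thm:nonproduct}
Let $F$ be free of rank four and $G=F\times F$. There are a trace-preserving
action of $G$ on $\C^2$, ergodic for each of the two factors, and a
symmetric probability measure $\kappa$ on $G$ with a finite exponential
moment, with the following property. For every $0<\varepsilon<1$, if $B$ is
the Poisson boundary of
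\[
\mu=(1-\varepsilon)\,\sigma\times\sigma+\varepsilon\kappa,
\]
then some algebra in $\Int_G(\C^2,B)$ does not split.
\end{thm}

Both counterexamples reveal the sum of two lamp configurations while hiding
the summands. We take this idea from Kaimanovich \cite{Kai25}, who used the
difference of two configurations to obtain a non-Liouville measure on a
product with Liouville marginals; see also Alpeev \cite{Alp24}. That
phenomenon requires infinite entropy, whereas the measures in
Theorem~\ref{thm:nonproduct} have finite entropy. The new step is an
equivariant way to match the lamps of the two coordinates. It uses rare long
increments as landmarks, in the spirit of \cite{FHTV19}. We do not know
whether the Intermediate Factor Theorem can fail for a finitely supported
generating measure.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} introduces recurrent actions, recalls the reduction
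to the center, and proves Theorem~\ref{thm:key}. Theorems~\ref{thm:split}
and~\ref{thm:class} are proved in Section~\ref{sec:class}.
Section~\ref{sec:transient} treats transience as an obstruction and proves
Theorem~\ref{thm:transient}. Section~\ref{sec:nonproduct} contains the
construction for Theorem~\ref{thm:nonproduct}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
Von Neumann algebras have separable preduals, subalgebras are unital, and
actions are pointwise ultraweakly continuous. Operator-valued integrals are
ultraweak. An abelian $H$-algebra is written as $L^\infty(X,\xi)$, where
$\xi$ is a quasi-invariant probability measure and
$(s\cdot u)(x)=u(s^{-1}x)$. Products of spaces carry the product measure and
the diagonal action. For a subalgebra $\cD$ of an abelian algebra, $\E_\cD$
is the measure-preserving conditional expectation.

\subsection{Poisson boundaries and recurrent actions}
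Let $H$ be a lcsc group. A probability measure $\mu$ on $H$ is
\textbf{admissible} if it is absolutely continuous with respect to Haar
measure and $\supp\mu$ generates $H$ as a semigroup. We use the following
standard facts about its Poisson boundary $(B,\nu)$; see
\cite[Section~2]{BS06} and \cite[Corollary~3.2]{BS06}.
\begin{enumerate}
\item[(P1)] The measure $\nu$ is stationary: $\int s\nu\dd\mu(s)=\nu$.
\item[(P2)] The Poisson transform is injective. Equivalently, the
functionals $s\nu$, $s\in H$, span a dense subspace of $L^\infty(B)_*$.
\item[(P3)] The Poisson boundary of a product of admissible measures is the
product of the Poisson boundaries.
\end{enumerate}
The \textbf{$(H,\mu)$-boundaries} are the equivariant quotients of $B$. They
correspond to the invariant von Neumann subalgebras of $L^\infty(B)$.

\begin{definition}\label{def:rec}
For an abelian $H$-algebra $L^\infty(X)$, put
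$P_\mu u=\int s\cdot u\dd\mu(s)$. We say that $L^\infty(X)$, or $X$, is
\textbf{$(H,\mu)$-recurrent} if every $u\in L^\infty(X)_+$ with
$P_\mu u\le u$ satisfies $P_\mu u=u$.
\end{definition}

\begin{example}\label{ex:rec}
(i) If $\xi\circ P_\mu=\xi$, and in particular if $\xi$ is invariant, then
$X$ is recurrent. Indeed, $\xi(u-P_\mu u)=0$ for every $u$.

(ii) If $X$ is a countable transitive $H$-set, then
Definition~\ref{def:rec} is the familiar criterion for recurrence of the
irreducible Markov chain $x\mapsto s^{-1}x$, where $s$ has law $\mu$.
\end{example}

Let $H$ act trivially on a probability space $(Y,\zeta)$. For $s\in H$,
$\omega\in L^\infty(Y)_*$ and $f\in L^\infty(X\times Y\times B)$, we have
\begin{equation}\label{eq:slice}
s\cdot(\id\otimes\omega\otimes\nu)(s^{-1}\cdot f)
=(\id\otimes\omega\otimes s\nu)(f),
\end{equation}
as one checks on elementary tensors. By (P1), the $\mu$-average of the
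right-hand side is $(\id\otimes\omega\otimes\nu)(f)$.

\begin{lemma}\label{lem:fixed}
If $X$ is $(H,\mu)$-recurrent, then
$L^\infty(X\times Y\times B)^H\subset L^\infty(X\times Y)$.
\end{lemma}

\begin{proof}
First let $u\in L^\infty(X)$ be real with $P_\mu u=u$. Then
$P_\mu(u^2)\ge u^2$, and recurrence applied to $\|u\|^2-u^2$ gives
$P_\mu(u^2)=u^2$. Hence $\int(s\cdot u-u)^2\dd\mu(s)=0$. By continuity and
admissibility, $u$ is $H$-invariant.

Now let $f\in L^\infty(X\times Y\times B)^H$ and $\omega\in L^\infty(Y)_*$
be real, and put $u=(\id\otimes\omega\otimes\nu)(f)$. By \eqref{eq:slice},
$s\cdot u=(\id\otimes\omega\otimes s\nu)(f)$. Averaging gives $P_\mu u=u$,
so $(\id\otimes\omega\otimes s\nu)(f)=u$ for all $s$. Thus
$f-(\id\otimes\id\otimes\nu)(f)$ is annihilated by all the maps
$\id\otimes\omega\otimes s\nu$, and it vanishes by (P2).
\end{proof}

\subsection{Reduction to the center}
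The theorem of Ge and Kadison \cite{GK96} says the following. If $\cN$ is a
factor, $\cB$ is a von Neumann algebra, and $\cM$ is a von Neumann algebra
with $\cN\otimes1\subset\cM\subset\cN\ot\cB$, then $\cM=\cN\ot\cA$ for a von
Neumann subalgebra $\cA\subset\cB$. We need a consequence of it; compare
\cite{SZ99} and \cite[Section~2.3]{AJZ26}.

\begin{proposition}\label{prop:center}
Let $\cN$ be a von Neumann algebra with center $\cZ$, and let $\cB$ be an
abelian von Neumann algebra. The maps
\[
\cM\mapsto\cM\cap(\cZ\ot\cB),\qquad\cD\mapsto\cN\vee\cD
\]
are mutually inverse bijections between the von Neumann algebras
$\cN\subset\cM\subset\cN\ot\cB$ and the von Neumann algebras
$\cZ\subset\cD\subset\cZ\ot\cB$.
\end{proposition}

\begin{proof}
Write $\cZ=L^\infty(X)$ and $\cN=\int_X^\oplus\cN_x$ with factors $\cN_x$,
so that $\cN\ot\cB=\int_X^\oplus\cN_x\ot\cB$. Inclusions, joins and centers
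of decomposable algebras can be computed fiberwise
\cite[Part~II, Chapter~3]{Dix81}.

The center of $\cM$ contains $\cZ$. Hence $\cM=\int_X^\oplus\cM_x$, with
$\cN_x\otimes1\subset\cM_x\subset\cN_x\ot\cB$ for a.e.\ $x$. By
Ge--Kadison, $\cM_x=\cN_x\ot\cA_x$. Therefore
$Z(\cM)=\int_X^\oplus1\otimes\cA_x\subset\cZ\ot\cB$ and
$\cM=\cN\vee Z(\cM)$. Since $\cZ\ot\cB$ is central in $\cN\ot\cB$, we also
have $Z(\cM)=\cM\cap(\cZ\ot\cB)$.

Conversely, any $\cD$ as in the statement has the form
$\int_X^\oplus1\otimes\cA_x$. Then $\cN\vee\cD=\int_X^\oplus\cN_x\ot\cA_x$
has center $\cD$.
\end{proof}

\subsection{Conditional expectations and equivariance}
The idea behind Theorem~\ref{thm:key} is that the squared fiberwise distance
from an invariant function to $\cD$ is superharmonic on $X$.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $\E_X=\id\otimes\zeta\otimes\nu$ be the expectation onto $L^\infty(X)$.
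It is faithful, and $\E_X=\E_X\circ\E_\cD$ because $L^\infty(X)\subset\cD$.
Fix $\varphi\in L^\infty(Y)$ and put
\[
\psi=\E_\cD(\varphi),\qquad u=\E_X\bigl(|\varphi-\psi|^2\bigr).
\]
For every $\psi'\in\cD$ we have
$\E_\cD\bigl((\varphi-\psi)\overline{(\psi-\psi')}\bigr)=0$, and so
\[
\E_X\bigl(|\varphi-\psi'|^2\bigr)=u+\E_X\bigl(|\psi-\psi'|^2\bigr).
\]
Take $\psi'=s^{-1}\cdot\psi$ with $s\in H$. As $\varphi$ is invariant,
$|\varphi-\psi'|^2=s^{-1}\cdot|\varphi-\psi|^2$. Applying $s$ to both sides
and using \eqref{eq:slice}, we get
\[
(\id\otimes\zeta\otimes s\nu)\bigl(|\varphi-\psi|^2\bigr)
=s\cdot u+s\cdot\E_X\bigl(|\psi-s^{-1}\cdot\psi|^2\bigr).
\]
In particular, the last term depends continuously on $s$. Integration
against $\mu$ gives
\[
u=P_\mu u+\int s\cdot\E_X\bigl(|\psi-s^{-1}\cdot\psi|^2\bigr)\dd\mu(s).
\]
So $P_\mu u\le u$, and by recurrence the integral vanishes. Hence
$s^{-1}\cdot\psi=\psi$ for all $s\in\supp\mu$, and therefore for all
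$s\in H$. This proves the first assertion.

By Lemma~\ref{lem:fixed}, $\psi\in L^\infty(X\times Y)$. Since $\E_\cD$ is
normal and $L^\infty(X)$-linear, it maps $L^\infty(X\times Y)$ into itself.
Viewed as an orthogonal projection on $L^2(X\times Y\times B)$, it therefore
leaves $L^2(X\times Y)$ invariant. So it commutes with the projection onto
that subspace, which is $\id\otimes\id\otimes\nu$.
\end{proof}

\section{Classification of the intermediate algebras}\label{sec:class}

Write $\cB=L^\infty(B)$ and $\cB_i=L^\infty(B_i)$. By (P3),
$\cB=\cB_i\ot\widehat\cB_i$, where $\widehat\cB_i$ is the tensor product of
the $\cB_j$ with $j\ne i$. Let $\widehat\nu_i$ be the product state on
$\widehat\cB_i$.

The proof passes through the three rows of the diagram below.
Proposition~\ref{prop:center} takes us from the first row to the second.
Theorem~\ref{thm:key} shows that every slice of $\cD$ in the $i$-th
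direction lies in $\cZ\vee\cC_i$. We then rebuild $\cD$ from its slices.
\begin{center}
\begin{tikzcd}[column sep=large]
\cN\arrow[r,hook] & \cM\arrow[r,hook] & \cN\ot\cB\\
\cZ\arrow[r,hook]\arrow[u,hook] & \cD\arrow[r,hook]\arrow[u,hook]
  & \cZ\ot\cB\arrow[u,hook]\\
\cZ_i\arrow[r,hook]\arrow[u,hook] & \cC_i\arrow[r,hook]\arrow[u,hook]
  & \cZ_i\ot\cB_i\arrow[u,hook]
\end{tikzcd}
\end{center}

\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:split}]
The bijections of Proposition~\ref{prop:center} commute with the action of
$G$. It therefore suffices to establish the bijection for
$\Int_G(\cZ,B)$. Write $\cZ=L^\infty(X,\xi)$ and fix
$\cD\in\Int_G(\cZ,B)$.

\smallskip
\textit{Step 1: the algebras $\cC_i$.}
For each $j$ we apply Lemma~\ref{lem:fixed} and Theorem~\ref{thm:key} with
$H=G_j$ and $Y=\prod_{k\ne j}B_k$. By the lemma, a $\widehat G_i$-invariant
element of $\cZ\ot\cB$ lies in $\cZ\ot\cB_i$. As $\widehat G_i$ acts
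trivially on $\cB_i$, we get $(\cZ\ot\cB)^{\widehat G_i}=\cZ_i\ot\cB_i$.
Hence
\[
\cC_i:=\cD\cap(\cZ_i\ot\cB_i)=\cD^{\widehat G_i}
\]
belongs to $\Int_{G_i}(\cZ_i,B_i)$. Let $\cD_i=\cZ\vee\cC_i$. This is a
$G$-invariant subalgebra of $\cD\cap(\cZ\ot\cB_i)$.

By the first assertion of Theorem~\ref{thm:key},
$\E_\cD(\cB_i)\subset\cC_i$. Since $\E_\cD$ is normal and $\cZ$-linear, it
follows that $\E_\cD(\cZ\ot\cB_i)\subset\cD_i$.

\smallskip
\textit{Step 2: slices.}
For $g\in\widehat G_i$, let
\[
\Phi_g=\id\otimes g\widehat\nu_i\colon(\cZ\ot\cB_i)\ot\widehat\cB_i
\longrightarrow\cZ\ot\cB_i.
\]
By the second assertion of Theorem~\ref{thm:key}, $\Phi_e$ commutes with
$\E_\cD$. So for $f\in\cD$ we have
$\Phi_e(f)=\E_\cD(\Phi_e(f))\in\cD_i$. As in \eqref{eq:slice},
$\Phi_g(f)=g\cdot\Phi_e(g^{-1}\cdot f)$, and hence $\Phi_g(f)\in\cD_i$ for
all $g\in\widehat G_i$.

Let $\E_i\colon\cZ\ot\cB_i\to\cD_i$ be the conditional expectation, and let
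$\Psi_i=\E_i\otimes\id_{\widehat\cB_i}$. Then
$\Phi_g\circ\Psi_i=\E_i\circ\Phi_g$, so $\Phi_g(f-\Psi_i(f))=0$ for all
$f\in\cD$ and $g\in\widehat G_i$. By (P2), the functionals
$g\widehat\nu_i$ are total in $(\widehat\cB_i)_*$. Therefore $\Psi_i(f)=f$
for all $f\in\cD$.

\smallskip
\textit{Step 3: surjectivity.}
The map $\Psi_i$ is linear over $\cZ\ot\widehat\cB_i$, and this algebra
contains $\cD_j$ for $j\ne i$. Thus, for $u\in\cZ$ and $\varphi_i\in\cB_i$,
\[
\Psi_1\cdots\Psi_d(u\varphi_1\cdots\varphi_d)
=u\,\E_1(\varphi_1)\cdots\E_d(\varphi_d)\in\cD_1\vee\dots\vee\cD_d.
\]
By normality, the whole range of $\Psi_1\cdots\Psi_d$ lies in
$\cD_1\vee\dots\vee\cD_d$. By Step~2 this map fixes $\cD$ pointwise. Hence
$\cD=\cZ\vee\cC_1\vee\dots\vee\cC_d$.

\smallskip
\textit{Step 4: injectivity.}
Now start from arbitrary $\cC_i\in\Int_{G_i}(\cZ_i,B_i)$, and let
$\cD=\cZ\vee\cC_1\vee\dots\vee\cC_d$. This algebra is $G$-invariant. The
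conditional expectation $\E_{\cZ_i}\otimes\id\otimes\widehat\nu_i$ onto
$\cZ_i\ot\cB_i$ maps $\cZ\ot\widehat\cB_i$ into $\cZ_i$. For $u\in\cZ$ and
$c_j\in\cC_j$, it therefore sends $uc_1\cdots c_d$ into
$c_i\cZ_i\subset\cC_i$. So it maps $\cD$ into $\cC_i$, and
$\cD\cap(\cZ_i\ot\cB_i)=\cC_i$.

\smallskip
\textit{Step 5: splitting.}
If $\cC_i=\cZ_i\ot\cA_i$ for all $i$, with $\cA_i\subset\cB_i$ invariant,
then $\cM=\cN\ot\cA_1\ot\cdots\ot\cA_d$. Conversely, if $\cM=\cN\ot\cA$
with $\cA\subset\cB$ invariant, then
\[
\cC_i=(\cN\ot\cA)\cap(\cZ_i\ot\cB_i)=\cZ_i\ot(\cA\cap\cB_i).
\]
This proves Theorem~\ref{thm:class}. In Theorem~\ref{thm:split} we have
$\cZ_i=\C$, so each $\cC_i$ is a $G_i$-invariant subalgebra of $\cB_i$, that
is, $\cC_i=L^\infty(C_i)$ for a $(G_i,\mu_i)$-boundary $C_i$.
\end{proof}

For a discrete subgroup $\Gamma<G$ and a $\Gamma$-von Neumann algebra $\cN$,
the induced algebra $\Ind\cN$ consists of the $f\in L^\infty(G,\cN)$ with
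$f(g\gamma)=\gamma^{-1}\cdot f(g)$. The group $G$ acts on it by left
translation. Restriction to a fundamental domain identifies $\Ind\cN$ with
$L^\infty(G/\Gamma)\ot\cN$. In particular, its center is $\Ind\cZ$, and
$\Ind$ is injective on the invariant subalgebras of a given algebra.

\begin{cor}\label{cor:sub}
Let $\Gamma<G$ be discrete, and let $\cN$ be a $\Gamma$-von Neumann algebra
with center $\cZ$. Suppose that $\Ind\cZ$ is $(G_i,\mu_i)$-recurrent and
$\widehat G_i$-ergodic for each $i$. Then every $\Gamma$-invariant von
Neumann algebra $\cN\subset\cM\subset\cN\ot\cB$ equals
$\cN\ot L^\infty(C_1\times\dots\times C_d)$ for some
$(G_i,\mu_i)$-boundaries $C_i$.
\end{cor}

\begin{proof}
The formula $(\Theta f)(g)=(\id\otimes g)f(g)$ defines a $G$-equivariant
isomorphism $\Theta\colon\Ind(\cN\ot\cB)\to(\Ind\cN)\ot\cB$. For every
$G$-invariant $\cA\subset\cB$, it carries $\Ind(\cN\ot\cA)$ onto
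$(\Ind\cN)\ot\cA$. By Theorem~\ref{thm:split},
$\Theta(\Ind\cM)=(\Ind\cN)\ot\cA$ with
$\cA=L^\infty(C_1\times\dots\times C_d)$. Hence
$\Ind\cM=\Ind(\cN\ot\cA)$, and $\cM=\cN\ot\cA$.
\end{proof}

\begin{remark}
If $\Gamma$ is a lattice and $\cZ$ has a $\Gamma$-invariant faithful normal
state, then $\Ind\cZ$ is recurrent by Example~\ref{ex:rec}(i). The corollary
thus extends the case $d\ge2$ of \cite[Theorem~1.3]{AJZ26}, where $\cN$ is
tracial and the action extends to $G$; the required ergodicity is verified
in that paper. Crossed products are not considered here.
\end{remark}

\section{Transience as an obstruction}\label{sec:transient}

For an abelian group $A$ and a countable group $Q$, the wreath product
$A\wr Q$ consists of the pairs $(f,r)$, where $f\colon Q\to A$ is finitely
supported and $r\in Q$. It acts on the space $A^Q$ of lamp configurations by
\[
\bigl((f,r)\phi\bigr)(q)=f(q)+\phi(r^{-1}q).
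\]
Let $\pi\colon F\to Q$ be a surjection that kills the basis element $z$.
Define $\widetilde\pi\colon F\to(\Z/3)\wr Q$ by
$\widetilde\pi(z)=(\delta_e,e)$, and by $\widetilde\pi(s)=(0,\pi(s))$ for
the other basis elements $s$.

Consider an admissible random walk on $G=F\times F$. Suppose that, in the
$i$-th coordinate, the lamp configuration of its $\widetilde\pi$-image
almost surely converges pointwise to a limit $\phi^i$. The limit does not
change under the time shift of the path, so it is an equivariant function on
the Poisson boundary \cite{KV83}. Explicitly, if $g=(g_1,g_2)$ and
$\widetilde\pi(g_i)=(f_i,r_i)$, then
\begin{equation}\label{eq:lamps}
\phi^i(q)\circ g=f_i(q)+\phi^i(r_i^{-1}q),\qquad q\in Q.
\end{equation}

For a countable $G$-set $X$, a family $(\cA_x)_{x\in X}$ of subalgebras of
$L^\infty(B)$ with $g\cdot\cA_x=\cA_{gx}$ defines an intermediate algebra
$\bigoplus_x\cA_x\in\Int_G(\ell^\infty(X),B)$. It splits only if all the
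$\cA_x$ coincide.

\begin{proof}[Proof of Theorem~\ref{thm:transient}]
The action on $Q$ is $(g_1,g_2)x=\pi(g_1)x\pi(g_2)^{-1}$, and each factor
acts transitively. If the walk on $Q$ is recurrent, then
Example~\ref{ex:rec}(ii) and Theorem~\ref{thm:split} show that all
intermediate algebras split.

Suppose that it is transient. Each lamp is then changed only finitely often,
so $\phi^1$ and $\phi^2$ exist. For $x\in Q$, let $\cA_x\subset L^\infty(B)$
be the algebra of functions measurable with respect to the $\Z/3$-valued
variables
\[
\theta_{x,q}=\phi^1(q)+\phi^2(x^{-1}q),\qquad q\in Q.
\]
By \eqref{eq:lamps}, $\theta_{gx,q}\circ g$ differs from
$\theta_{x,r_1^{-1}q}$ by a constant. Hence $g\cdot\cA_x=\cA_{gx}$.

The element $h=(z,z^{-1})$ fixes every $\theta_{e,q}$, so it acts trivially
on $\cA_e$. For $x\ne e$ we have $\theta_{x,e}\circ h=\theta_{x,e}+1$. Thus
$\cA_x\ne\cA_e$, and $\bigoplus_x\cA_x$ does not split.
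\end{proof}

\section{Non-product measures on \texorpdfstring{$F\times F$}{F x F}}
\label{sec:nonproduct}

In the previous proof, the point $x\in Q$ specified which lamp of the second
coordinate to add to a given lamp of the first. A two-point space cannot
carry this information. We shall instead read it off the boundary. The two
coordinates occasionally make the same long jump, and the jumps that lie
ahead give each position a label that both coordinates can compute.

\subsection{The measure}
Let $a,b,t,z$ be a basis of $F$. Put $T=\langle a,b\rangle$ and
$Q=(\Z/2)\wr T$, and define $\pi\colon F\to Q$ by
\[
\pi(a)=(0,a),\quad\pi(b)=(0,b),\quad\pi(t)=(\delta_e,e),\quad\pi(z)=e.
\]
We identify elements of $T$ with reduced words.

For $k\ge1$, let $c_k$ be the letter $b$ followed by the binary expansion of
$k$, written with $b$ for the digit $0$ and $ab$ for the digit $1$. The
words $c_k$ are distinct, begin with $b$, contain no subword $aa$, and have
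length $O(\log(k+1))$. Put
\[
N_k=\lceil20\log(k+1)\rceil,\qquad\omega_k=a^{N_k}c_k,\qquad
u_k=a^{2N_k}c_k.
\]
These words have the following property.
\begin{enumerate}
\item[(S)] If $l\ne k$, then a common suffix of $u_l$ and $\omega_k$ has at
most $|c_k|+1$ letters.
\end{enumerate}
Indeed, otherwise $u_l$ ends with $aac_k$. Then $c_k$ is the part of $u_l$
after the last occurrence of $aa$, and that part is $c_l$. In particular, no
word ends with two different $\omega_k$.

Let $j_k=u_ktu_k^{-1}$, so that $\pi(j_k^{\pm1})=(\delta_{u_k},e)$. Let
$p_k$ be proportional to $k^{-5}$, with $\sum_kp_k=1$, and define
\[
\kappa=\sum_{k\ge1}\frac{p_k}2
\Bigl(\delta_{(j_k,j_k)}+\delta_{(j_k^{-1},j_k^{-1})}\Bigr).
\]
This measure is symmetric. It has a finite exponential moment because
$|j_k|=O(\log(k+1))$. Fix $0<\varepsilon<1$. The measure
$\mu=(1-\varepsilon)\,\sigma\times\sigma+\varepsilon\kappa$ is symmetric and
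admissible.

Let $(s_n^1,s_n^2)_{n\ge1}$ be independent increments with law $\mu$. An
increment equal to $(j_k,j_k)^{\pm1}$ is called a \textbf{$k$-jump}. For
$i=1,2$, write
\[
q_n^i=(\eta_n^i,v_n^i)=\pi(s_1^i\cdots s_n^i)\in Q.
\]
Then $(v_n^i)$ is a lazy simple random walk on $T$, which uses each of the
four letters with probability $(1-\varepsilon)/9$. Its law at each time is
uniform on every sphere. So for every reduced word $w$,
\begin{equation}\label{eq:suffix}
\PP(v_n^i\text{ ends with }w)\le3^{-|w|}.
\end{equation}
Put $\lambda=2(1-\varepsilon)/9$. The increments of $|v_n^i|$ are bounded.
Their conditional mean is $\lambda$ away from $e$, and $2\lambda$ at $e$. By
Azuma's inequality and the Borel--Cantelli lemma, almost surely $e$ is
visited finitely often and $|v_n^i|=\lambda n+O(n^{0.6})$.

The configuration $\eta^i_n$ changes at time $n$ in two situations, which we
call \textbf{switches}. If $s_n^i=t^{\pm1}$, it changes at the site
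$y_n^i=v_{n-1}^i$. If the increment is a $k$-jump, it changes at
$y_n^i=v_{n-1}^iu_k$. Almost surely, for all large $n$, a $k$-jump at time
$n$ has $k\le n$, and hence $|u_k|=O(\log n)$. Therefore, almost surely,
\begin{equation}\label{eq:speed}
\bigl||y_n^i|-\lambda n\bigr|\le n^{2/3}
\quad\text{for all large switching times }n.
\end{equation}
In particular, $\eta_n^i$ converges pointwise to some $\eta^i\in(\Z/2)^T$.
Since $(q_n^i)$ is transient, the limit $\phi^i\in(\Z/3)^Q$ of
Section~\ref{sec:transient} exists too, and its support lies in
$\{q_m^i:m\ge0\}$. All four limits are equivariant functions on the Poisson
boundary $(B,\nu)$ of $(G,\mu)$.

\subsection{Common labels}
Put $\tau_k=k^{4.2}$ and $R_k=k^{4.4}$.

\begin{lemma}\label{lem:BC}
Almost surely, the following hold for all large $k$.
\begin{enumerate}
\item[(a)] At most one $k$-jump occurs in the time interval $[1,R_k]$.
\item[(b)] No $k$-jump occurs at a time $n$ with $|n-\tau_k|\le k^3$.
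\item[(c)] For some $l\in[k,2k]$, an $l$-jump occurs in $[1,\tau_k]$.
\item[(d)] Let $i\in\{1,2\}$ and $0\le m<n\le R_k$. The $n$-th increment is
a $k$-jump if and only if coordinate $i$ has a switch at time $n$ and
$(v_m^i)^{-1}y_n^i$ ends with $\omega_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show that the probabilities of failure are summable in $k$.
For (a), (b) and (c) they are respectively $O(k^{-1.2})$, $O(k^{-2})$ and at
most $\exp(-ck^{0.2})$, for some $c>0$.

For (d), fix $i,m,n$ and condition on the $n$-th increment. We may assume
that it is a switch in coordinate $i$. Then $(v_m^i)^{-1}y_n^i=vu$, where
$u$ is $e$ or some $u_l$. The word $v=(v_m^i)^{-1}v_{n-1}^i$ is independent
of the $n$-th increment, and it satisfies the bound \eqref{eq:suffix}.

If $u=u_k$, then $vu$ ends with $\omega_k$ unless $v$ ends with $a^{-N_k}$.
This exception has probability at most $3^{-N_k}$.

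Now let $u\ne u_k$. Suppose that $vu$ ends with $\omega_k$, and that exactly
$j$ letters of $u$ survive the cancellation. By (S), $j\le|c_k|+1$. Then $v$
ends with the first $|\omega_k|-j$ letters of $\omega_k$, followed by the
inverse of the cancelled part of $u$. For each $j$ this is a prescribed word
of length at least $N_k-1$. So this event has probability at most
$(|c_k|+2)3^{1-N_k}$.

Altogether, (d) fails with probability at most
$2R_k^2(|c_k|+2)3^{1-N_k}=O(k^{-10})$.
\end{proof}

Define the \textbf{label} of a configuration $\eta\in(\Z/2)^T$ to be
\[
\ell(\eta)=\bigl\{k\ge1:\ \eta(y)=1\text{ for some }y
\text{ that ends with }\omega_k\text{ and has }|y|\le\lambda\tau_k\bigr\}.
\]
This is a Borel map into the set of subsets of $\N$.

\begin{proposition}\label{prop:labels}
The labels have the following two properties.
\begin{enumerate}
\item There are $o_1,o_2\in Q$ such that the set
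\[
U=\{\ell(o_1^{-1}\eta^1)=\ell(o_2^{-1}\eta^2)\}\subset B
\]
has positive measure.
\item For $i=1,2$, the map $m\mapsto\ell\bigl((q_m^i)^{-1}\eta^i\bigr)$ is
almost surely finite-to-one.
\end{enumerate}
\end{proposition}

\begin{proof}
We first claim that almost surely, for all large $k$ and for $i=1,2$,
\begin{equation}\label{eq:label}
k\in\ell(\eta^i)\iff\text{a $k$-jump occurs in }[1,\tau_k].
\end{equation}
By \eqref{eq:speed}, the switches after time $R_k$ take place at sites of
length greater than $\lambda\tau_k$. By (d) with $m=0$, the switches up to
time $R_k$ at sites ending with $\omega_k$ are exactly the $k$-jumps. By (a)
there is at most one of them. If there is one, at time $n$, then (b) and
\eqref{eq:speed} show that $|y_n^i|\le\lambda\tau_k$ if and only if
$n\le\tau_k$, because $R_k^{2/3}=o(k^3)$. This proves \eqref{eq:label}.

(1) By \eqref{eq:label}, almost surely there is $K$ such that $\ell(\eta^1)$
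and $\ell(\eta^2)$ agree outside $[1,K]$. Let $f_i$ be the restriction of
$\eta^i$ to the finite set of sites that have length at most $\lambda\tau_K$
and end with some $\omega_k$, $k\le K$. Put $o_i=(f_i,e)$. No site ends with
two different $\omega_k$, so
$\ell(o_i^{-1}\eta^i)=\ell(\eta^i)\setminus[1,K]$. These two sets are equal.
As $Q$ is countable, some fixed pair $(o_1,o_2)$ works with positive
probability.

(2) The configuration $(q_m^i)^{-1}\eta^i$ is produced by the switches at
times $n>m$, placed at the sites $(v_m^i)^{-1}y_n^i$. We show that almost
surely its label differs from $\ell(\eta^i)$ for all large $m$.

Let $k=\lceil m^{1/4.3}\rceil$, and choose $l\in[k,2k]$ as in (c). Then
$\tau_l=o(m)$ and $m=o(R_l)$. An $l$-jump occurs in $[1,\tau_l]$, so
$l\in\ell(\eta^i)$ by \eqref{eq:label}. By (a), no $l$-jump occurs in
$(m,R_l]$. By (d), no switch in that interval has $(v_m^i)^{-1}y_n^i$ ending
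with $\omega_l$. For a switch at a time $n>R_l$, \eqref{eq:speed} gives
\[
|(v_m^i)^{-1}y_n^i|\ge\lambda n/2-m>\lambda\tau_l.
\]
Hence $l\notin\ell\bigl((q_m^i)^{-1}\eta^i\bigr)$, as required.

Now apply this to the walk with increments $(s^1_n,s^2_n)_{n>m_0}$, for each
$m_0\ge0$. It follows that almost surely the label at time $m_0$ occurs only
finitely often.
\end{proof}

\subsection{An intermediate algebra that does not split}
Let $\chi\colon Q\to\{\pm1\}$ be the character $\chi(\eta,v)=(-1)^{|v|}$.
Let $G$ act on $X=\{\pm1\}$ by
\[
(g_1,g_2)x=\chi(\pi(g_1))\chi(\pi(g_2))\,x.
\]
The uniform measure on $X$ is invariant, and each factor acts transitively.
This is the action on $\ell^\infty(X)=\C^2$ in Theorem~\ref{thm:nonproduct}.

\begin{proof}[Proof of Theorem~\ref{thm:nonproduct}]
For $S\subset\N$ and $i=1,2$, put
\[
\Sigma^i(S)=\sum_{q\in Q:\ \ell(q^{-1}\eta^i)=S}\chi(q)\,\phi^i(q)\in\Z/3.
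\]
By Proposition~\ref{prop:labels}(2), on a conull subset of $B$ all these
sums have finitely many nonzero terms. As $G$ is countable, we may take this
subset to be $G$-invariant. For $x\in X$ and $q\in Q$, define the measurable
functions
\[
S_q=\ell(q^{-1}\eta^1),\qquad
\theta_{x,q}=\Sigma^1(S_q)+x\,\Sigma^2(S_q).
\]
Let $\cA_x\subset L^\infty(B)$ be the algebra of functions measurable with
respect to $\eta^1$, $\eta^2$ and the $\theta_{x,q}$, $q\in Q$.

\smallskip
\textit{Invariance.}
Let $g=(g_1,g_2)$ and $\widetilde\pi(g_i)=(f_i,r_i)$. Then
$\eta^i\circ g=r_i\eta^i$, and so $S_q\circ g=S_{r_1^{-1}q}$. By
\eqref{eq:lamps},
\begin{equation}\label{eq:sigma}
\Sigma^i(S)\circ g=\chi(r_i)\,\Sigma^i(S)
+\sum_{q:\ \ell(q^{-1}r_i\eta^i)=S}\chi(q)f_i(q).
\end{equation}
The last sum depends only on $g$, $S$ and $\eta^i$. Since
$g^{-1}x=\chi(r_1)\chi(r_2)x$, we obtain
\[
\theta_{x,q}\circ g=\chi(r_1)\,\theta_{g^{-1}x,\,r_1^{-1}q}
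+\bigl(\text{a function of }\eta^1,\eta^2\bigr).
\]
Thus $g^{-1}\cdot\cA_x\subset\cA_{g^{-1}x}$ for all $g$ and $x$, and hence
equality holds. So $\cM=\cA_1\oplus\cA_{-1}$ belongs to $\Int_G(\C^2,B)$.

\smallskip
\textit{Failure of splitting.}
Take $o_1,o_2$ and $U$ from Proposition~\ref{prop:labels}(1). Choose
$h=(h_1,h_2)\in G$, with each $h_i$ conjugate to $z^{\pm1}$, such that
\[
\widetilde\pi(h_1)=(\chi(o_1)\delta_{o_1},e),\qquad
\widetilde\pi(h_2)=(-\chi(o_2)\delta_{o_2},e).
\]
Then $h$ fixes $\eta^1$ and $\eta^2$. On $U$ we have
$\ell(o_2^{-1}\eta^2)=S_{o_1}$, so \eqref{eq:sigma} gives
\[
\theta_{x,q}\circ h=\theta_{x,q}+(1-x)\,\mathbf 1_{\{S_q=S_{o_1}\}}
\qquad\text{on }U.
\]
Taking $x=1$, we see that every $f\in\cA_1$ satisfies $f\circ h=f$ almost
everywhere on $U$. On the other hand,
$\theta_{-1,o_1}\circ h=\theta_{-1,o_1}+2$ on $U$. Since $\nu(U)>0$, we
conclude that $\cA_{-1}\ne\cA_1$. Therefore $\cM$ does not split.
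\end{proof}

\begin{remark}
At $\varepsilon=0$, Theorem~\ref{thm:split} applies to the same action on
$\C^2$. Splitting is therefore not stable under small perturbations of the
measure in total variation. The example also shows that the factor theorem
for lattices \cite[Theorem~1.7]{BS06} needs a product measure. The kernel
$\Gamma$ of the action on $X$ has index two in $G$ and projects onto both
factors, and $\cA_1\subset L^\infty(B)$ is $\Gamma$-invariant but not
$G$-invariant.
\end{remark}

\end{document}
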